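\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proofsect}[1]{\medskip\noindent{\scshape #1.}\hskip0.4cm}{\qed\medskip}

\renewcommand{\L}{\Lambda}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{{\rm d}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal X}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Lscr}{\mathscr L}
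\newcommand{\bM}{\mathbf M}
\newcommand{\U}{\mathsf U}
\newcommand{\uf}{\mathfrak u}
\newcommand{\ex}{{\rm e}}
\newcommand{\im}{{\rm i}}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Universality of the torus limit]{Universality of the torus limit\\ for space-time loop measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams and Vogel obtained the Bosonic loop measure on a finite graph $\L$ as a limit of Markovian loop measures on $\L\times\Z/N\Z$, for generators within distance $o(\ex^{-\alpha N^2})$ of a product generator. We prove a non-perturbative version of their theorem. We assume only that the walk obeys a law of large numbers and that the mean time $b$ carried by short loops is finite. The space-time loop measure then has the Bosonic limit if and only if the walk forgets its microscopic starting point. This is automatic when $b<(|\L|+1)\beta$, where $\beta$ is the inverse temperature, and the constant is optimal. For rates that are invariant along the torus, convergence is equivalent to an explicit aperiodicity condition. In particular, the admissible size of a perturbation is $o(N)$, which is sharp, and for nearest-neighbour steps on the torus the law of large numbers alone suffices. We also determine exactly when the occupation field has the limit found by Adams and Vogel.
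\end{abstract}
\maketitle

\section{Introduction}

The ideal Bose gas on a graph is a Poisson gas of random walk loops whose lengths are multiples of $\beta$. Adams and Vogel \cite{AV} derived its intensity, the Bosonic loop measure, from an ordinary Markovian loop measure in the sense of \cite{LeJan,Sznitman}. They give the walk a second coordinate, which runs round a discrete torus of $N$ points in mean time $\beta$, and they let $N\to\infty$. They compute the limit explicitly when the two coordinates are independent, and extend it to generators that are super-exponentially close to this case. Here we ask which space-time walks have the Bosonic limit. The difficulty is that a loop measure records exact returns to a vertex, and a law of large numbers does not control these. We show that, as long as the occupation field is tight, the missing information is finite-dimensional, and we bound its dimension.

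\subsection{Notation and set up}
Let $\L$ be a finite set with $n=|\L|$ points. A \emph{generator} is a matrix with non-negative off-diagonal entries and non-positive row sums. Fix $\beta>0$, $\mu\le0$ and a generator $Q$ on $\L$ with $\ex^{t(Q+\mu)}\to0$ as $t\to\infty$. This holds in the setting of \cite{AV}, where $Q$ is irreducible and either $\mu<0$ or some vertex has positive killing.

Put $\T=\R/\beta\Z$ and $\T_N=\Z/N\Z$. We identify $\tau\in\T_N$ with $\beta\tau/N\in\T$, so that $\X_N=\L\times\T_N$ is a subset of the compact metric space $\X=\L\times\T$. A \emph{space-time random walk} is a sequence $(G_N)$ of generators on $\X_N$. We write $\P^N_u$ for the law of the corresponding chain $Z=(X,\Theta)$ started at $u$, and call $\Theta$ the \emph{phase}. The chain is sent to an isolated cemetery point at its lifetime $\zeta$, and functions vanish there. The \emph{independent} walk has generator $Q_N=Q\oplus N\beta^{-1}(\Sigma-\mathrm{Id})$, where $\Sigma$ is the unit shift of $\T_N$.

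A loop of length $\ell>0$ is a c\`adl\`ag path $\omega$ on $[0,\ell]$ with $\omega(0)=\omega(\ell)$. Loops converge if their lengths converge and the rescaled paths $\omega(\ell\,\cdot)$ converge in the Skorohod topology. Let $\P^{N,(t)}_{u,u}$ be the image of $\1\{Z_t=u\}\P^N_u$ under restriction to $[0,t]$, and define $\P^{(t)}_{x,x}$ from $Q$ in the same way.

\begin{definition}[\textbf{Loop measures}, \cite{AV}]
The space-time Markovian loop measure and the Bosonic loop measure are
\[
\bM_N=\sum_{u\in\X_N}\int_0^\infty\frac{\ex^{\mu t}}t\,\P^{N,(t)}_{u,u}\,\d t,
\qquad
M^B=\sum_{x\in\L}\sum_{j\ge1}\frac{\ex^{\mu j\beta}}j\,\P^{(j\beta)}_{x,x}.
\]
The image of $\bM_N$ under the projection onto $\L$ is denoted by $M_N$.
\end{definition}

We also use the space-time version $\bM^B$ of $M^B$. It is obtained by giving each loop the phase $\Theta_t=\Theta_0+t$, with $\Theta_0$ independent and uniform on $\T$. We write $M_N\Rightarrow M$ if the restrictions to $\{\ell>\delta\}$ converge weakly, as finite measures, for every $\delta\in(0,\beta)$. Clearly $\bM_N\Rightarrow\bM^B$ implies $M_N\Rightarrow M^B$. The latter is the conclusion of \cite[Theorem 2.5]{AV}; the cylinder sets considered there are continuity sets of $M^B$.

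The local times of a loop in $\L$ are $L_x=\int_0^\ell\1\{\omega(t)=x\}\,\d t$. We denote by $\mathsf P_N$ and $\mathsf P^B$ the Poisson processes with intensities $M_N$ and $M^B$. The occupation field $\Lscr$ is the sum of $L$ over all loops of the process.

\subsection{Overview}
Write $G_N=Q_N+E_N$ and $\|E_N\|_1=\sum_{u,v}|E_N(u,v)|$. For positive perturbations, \cite[Theorem 2.5]{AV} proves $M_N\Rightarrow M^B$ when $\|E_N\|_1=o(\ex^{-\alpha N^2})$ with $\alpha$ large. When $\|E_N\|_1=o(N^{-2Nn})$, \cite[Theorem 2.7]{AV} shows that the occupation field converges to the Bosonic one plus the constant $\beta$. We know of no later relaxation of these conditions.

Our main result is Theorem~\ref{main}. It gives necessary and sufficient conditions for the torus limit without any comparison with $Q_N$. Theorem~\ref{occ} treats the occupation field, and Corollary~\ref{cor} replaces both bounds above by $o(N)$. Theorem~\ref{hom} makes the criterion explicit for walks that are invariant along the torus. Section~\ref{S-back} discusses related work and the scope of the results. All proofs are in Section~\ref{S-proofs}.

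\section{Results}

\subsection{The torus limit of the loop measures}
Let $\P_z$, $z\in\X$, be the law of the process in which $X$ has generator $Q$ and $\Theta_t=\Theta_0+t$. Its semigroup is $P_tf(x,s)=\sum_y\ex^{tQ}(x,y)f(y,s+t)$.

\begin{definition}[\textbf{Ballistic walks and their background}]
A space-time random walk is \emph{ballistic} if
\begin{equation}\label{lln}
\max_{u\in\X_N}\big|\ex^{tG_N}f(u)-P_tf(u)\big|\longrightarrow0\qquad\text{for all }f\in C(\X),\ t\ge0 .
\end{equation}
Its \emph{background} $b\in[0,\infty]$ is defined by
\[
b_N(x)=\sum_{u\in\{x\}\times\T_N}\int_0^{\beta/2}\ex^{t(G_N+\mu)}(u,u)\,\d t,
\qquad b=\limsup_{N\to\infty}\sum_{x\in\L}b_N(x).
\]
\end{definition}

Condition \eqref{lln} is the law of large numbers for the phase, together with convergence of the spatial motion. By the Trotter--Kurtz theorem \cite[Theorem 1.6.1]{EK}, it holds whenever
\begin{equation}\label{gen}
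\max_{u\in\X_N}|G_Nf(u)-(Qf+\partial_sf)(u)|\longrightarrow0\qquad\text{for all smooth }f .
\end{equation}
The sum $\sum_xb_N(x)=M_N[\ell\,;\ell\le\beta/2]$ is the mean total length of the short loops under $\mathsf P_N$.

\begin{proposition}[\textbf{Properties of the background}]\label{back}
Let $(G_N)$ be ballistic.
\begin{enumerate}
\item[(a)] $\liminf_Nb_N(x)\ge\beta$ for every $x\in\L$. In particular $b\ge n\beta$.
\item[(b)] If every jump changes $\tau$ by $0$ or $\pm1$, then $b=n\beta$.
\item[(c)] $b<\infty$ if and only if the laws of $\Lscr$ under $\mathsf P_N$, for $N$ large, are tight.
\end{enumerate}
\end{proposition}

A \emph{potential} is a bounded continuous function $W\colon\L\times\R\to[0,\infty)$. For a potential $W$ and $\varphi\in C_c((0,\infty))$, put
\[
\Ecal^{W,s}_t=\exp\Big(-\int_0^tW(X_{t'},s+t')\,\d t'\Big),\qquad
\gamma_N^{W,\varphi}(u,v)=\int_0^\infty\varphi(t)\,\E^N_u\big[\Ecal^{W,0}_t\,;Z_t=v\big]\,\d t .
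\]

\begin{definition}[\textbf{Forgetful walks}]
A space-time random walk is \emph{forgetful} if there is a $T<\infty$ such that, for every potential $W$ and every $\varphi\in C_c((T,\infty))$,
\begin{equation}\label{forget}
\lim_{\eta\downarrow0}\ \limsup_{N\to\infty}\ \max_{\dist(u,u')\le\eta}\ \sum_{v\in\X_N}\big|\gamma_N^{W,\varphi}(u,v)-\gamma_N^{W,\varphi}(u',v)\big|=0 .
\end{equation}
\end{definition}

\begin{theorem}[\textbf{Torus limit}]\label{main}
Let $(G_N)$ be ballistic with $b<\infty$, and put $r=\lfloor b/\beta\rfloor-n\ge0$.
\begin{enumerate}
\item[(a)] Every subsequence has a further subsequence along which $\bM_N\Rightarrow\bM$ for some $\bM$ carried by $\{\ell\in\beta\N\}$. For each such limit there are $a_1,\dots,a_r\in\mathbb C$ with
\[
j\,\bM[\ell=j\beta]=\tr\ex^{j\beta(Q+\mu)}+a_1^j+\dots+a_r^j\qquad\text{for all }j\ge1 .
\]
\item[(b)] The following are equivalent.
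\begin{enumerate}
\item[(i)] $\bM_N\Rightarrow\bM^B$.
\item[(ii)] The restriction of $\bM_N$ to $\{\frac12<\ell/\beta<r^2+\frac12\}$ converges weakly to that of $\bM^B$.
\item[(iii)] The walk is forgetful.
\end{enumerate}
If they hold, then \eqref{forget} holds with $T=(r+2)\beta$.
\item[(c)] If $b<(n+1)\beta$, then $\bM_N\Rightarrow\bM^B$, and hence $M_N\Rightarrow M^B$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constant in (c) is optimal for every $\L$ and $Q$. Example~\ref{lanes} gives a ballistic walk with $b=(n+1)\beta$ for which $M_N\Rightarrow M^B$ fails.\hfill$\diamond$
\end{remark}

\subsection{Local times and occupation fields}

\begin{theorem}[\textbf{Occupation field}]\label{occ}
Let $(G_N)$ be ballistic.
\begin{enumerate}
\item[(a)] Suppose that $b<\infty$ and $M_N\Rightarrow M^B$. Let $F\colon[0,\infty)^\L\to\R$ be continuous, with $|F(z)|\le C\sum_xz_x$ and with one-sided partial derivatives at $0$. Then
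\[
M_N[F(L)]-\sum_{x\in\L}b_N(x)\,\partial_xF(0)\longrightarrow M^B[F(L)] .
\]
Moreover, $\Lscr-b_N$ under $\mathsf P_N$ converges in law to $\Lscr$ under $\mathsf P^B$.
\item[(b)] The field $\Lscr$ under $\mathsf P_N$ converges in law to $\Lscr+\beta$ under $\mathsf P^B$ if and only if $b=n\beta$.
\end{enumerate}
\end{theorem}

\begin{corollary}[\textbf{Perturbations and nearest-neighbour walks}]\label{cor}
Let $G_N=Q_N+E_N$ be a space-time random walk, with no sign condition on $E_N$. Assume that either
\begin{enumerate}
\item[(a)] $\|E_N\|_1=o(N)$, or
\item[(b)] the walk is ballistic and every jump changes $\tau$ by $0$ or $\pm1$.
\end{enumerate}
Then $\bM_N\Rightarrow\bM^B$, and $\Lscr$ under $\mathsf P_N$ converges in law to $\Lscr+\beta$ under $\mathsf P^B$.
\end{corollary}

\begin{remark}
For $n\ge2$, the bound $o(N)$ cannot be replaced by $cN$ for any $c>0$, even for positive perturbations. Obtain $Q'$ from $Q$ by raising the rate of one jump $x\to y$ by $c/2$, and take the independent walk of $Q'$. Then $\|E_N\|_1=cN$, and the limit is the Bosonic loop measure of $Q'$. It gives less mass than $M^B$ to the constant loops at $x$.\hfill$\diamond$
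\end{remark}

\subsection{Homogeneous walks}
We call a walk \emph{homogeneous} if $G_N((x,\tau),(y,\sigma))$ depends on $\tau,\sigma$ only through $\sigma-\tau$. For a non-zero integer $h\in(-N/2,N/2]$, let $w_N(x,h)$ be the rate of the jump $(x,\tau)\to(x,\tau+h)$.

\begin{theorem}[\textbf{Aperiodicity criterion}]\label{hom}
Let $(G_N)$ be homogeneous and ballistic with $b<\infty$. Then $M_N\Rightarrow M^B$ if and only if
\begin{equation}\label{aper}
\sum_{h\colon q\nmid h}w_N(x,h)\longrightarrow\infty\qquad\text{for every }x\in\L\text{ and every integer }q\ge2 .
\end{equation}
\end{theorem}

A positive perturbation of $Q_N$ has $w_N(x,1)\ge N/\beta$, so it satisfies \eqref{aper} whatever its size.

\subsection{Examples}

\begin{example}[Large perturbations]
Add to the independent walk the jumps $\tau\to\tau\pm1$, each at rate $c_N(x,\tau)$, where $\max c_N=o(N^2)$. Taylor's formula gives \eqref{gen}, so Corollary~\ref{cor}(b) applies. Here $\|E_N\|_1$ can have any order $o(N^3)$.\hfill$\clubsuit$
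\end{example}

\begin{example}[The threshold]\label{lanes}
Fix $x_0\in\L$ and $p\in[0,1]$. Change the independent walk at $x_0$ only: there $\tau$ increases by $1$ at rate $(1-p)N/\beta$, and by $2$ at rate $pN/(2\beta)$. This walk is homogeneous and satisfies \eqref{gen}. Its first jump is a torus jump with probability $1-O(1/N)$, and after that a return needs a full turn. So the probability of a return before time $\beta/2$ tends to zero, and $\int_0^{\beta/2}\ex^{t(G_N+\mu)}(u,u)\,\d t\sim|G_N(u,u)|^{-1}$. Hence
\[
b=(n-1)\beta+\frac{\beta}{1-p/2}.
\]
For $p<1$, Theorem~\ref{main}(c) applies. For $p=1$ we have $b=(n+1)\beta$, and \eqref{aper} fails for $q=2$. Thus $M_N\Rightarrow M^B$ fails.\hfill$\clubsuit$
\end{example}

\begin{example}[Infinite background]\label{infinite}
Let $N=k^4$. Independently of the spatial motion, let $\tau$ jump by $\pm1$ at rate $N/\beta$ each, and by $k^3$ at rate $k/\beta$. This homogeneous positive perturbation of $Q_N$ satisfies \eqref{gen} and \eqref{aper}. Consider the loops with exactly $k$ long jumps whose unit jumps cancel. They give
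\[
M_N[\beta/2<\ell<3\beta/2]\ge c\,N\cdot k^{-1}\cdot N^{-1/2}=ck\longrightarrow\infty .
\]
So the assumption $b<\infty$ cannot be dropped from Theorem~\ref{main}(a) or Theorem~\ref{hom}.\hfill$\clubsuit$
\end{example}

\section{The background field and related work}\label{S-back}

In \cite{AV} the additive constant $\beta$ in the occupation field is regarded as an artefact of the method. In the present work it controls the limit, for the following informal reason. A ballistic walk may travel along several microscopic lanes, such as the even and odd vertices in Example~\ref{lanes}. The law of large numbers cannot distinguish the lanes, but the loop measure can. Each lane adds at least $\beta$ to the background, and each of the $n$ sites needs one lane. So at most $r$ lanes are hidden. Proposition~\ref{defect} is the precise form of this count.

Besides the perturbative results quoted above, \cite[Theorem 2.10]{AV} treats a class of walks defined through their turnaround times, for which it identifies the support of the loop length. Among later work on Bosonic loop soups we mention the thesis \cite{V20} and the papers \cite{V,DV}, which study condensation. Salmhofer \cite{Sal} proves convergence of particular time-discretised functional integrals for lattice bosons. Chang \cite{Ch} studies loop clusters of rotation-invariant nearest-neighbour walks on the discrete circle. Closest in spirit is the theorem of Pang \cite{Pa}, who derives the planar Brownian loop soup from an invariance principle, a density bound and a crossing estimate. That proof uses Wilson's algorithm in the plane.

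Several of our tools are classical. Lemma~\ref{wedge} is a version of the Doeblin--Dobrushin contraction estimate \cite{Do} for exterior powers, with a cancellation of Karlin--McGregor type \cite{KM}. The resulting rank bound is analogous to Blackwell's bound on the number of tail classes of a finite inhomogeneous chain \cite{Bl}. Condition \eqref{aper} plays the role of aperiodicity in the renewal theorem \cite{EFP}. For ultraproducts see \cite{He}.

Our results have three limitations. The set $\L$ is finite. Ballisticity is assumed, and it is not necessary for $M_N\Rightarrow M^B$, since relabelling $\T_N$ does not change $M_N$. Finally, for inhomogeneous walks we prove that forgetfulness is necessary for $\bM_N\Rightarrow\bM^B$, but we do not know whether it is necessary for $M_N\Rightarrow M^B$.

\section{Proofs}\label{S-proofs}

Replacing $(G_N,Q,\mu)$ by $(G_N+\mu,Q+\mu,0)$ changes none of the hypotheses or conclusions. We therefore take $\mu=0$.

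\subsection{Green functions and compactness}
For a rectangular matrix $K$, put
\[
\|K\|=\max_u\sum_v|K(u,v)|,\qquad\|K\|_*=\sum_v\max_u|K(u,v)| .
\]
Directly from the definitions,
\begin{equation}\label{trace}
|\tr(K'K)|\le\|K'\|\,\|K\|_* .
\end{equation}
Let $R_N^\delta=\int_0^\delta\ex^{tG_N}\d t$ and $R_N=R_N^\infty$. The strong Markov property at the hitting time of $v$ gives the maximum principle
\begin{equation}\label{max}
R^\delta_N(u,v)\le R^\delta_N(v,v),\qquad\text{that is,}\qquad\|R^\delta_N\|_*=\tr R^\delta_N .
\end{equation}

Let $D$ be the Skorohod space of paths on $[0,\infty)$ with values in $\X$ or the cemetery. Uniform convergence of semigroups to a Feller semigroup, together with convergence of the initial laws, implies weak convergence on $D$ \cite[Theorem 4.2.11]{EK}. Since $\X$ is compact, a ballistic walk has the following properties.
\begin{enumerate}
\item[(B1)] If $u_N\to z$ along a subsequence, then $\P^N_{u_N}\to\P_z$ weakly. Hence the family of all $\P^N_u$ is tight, and $\max_u|\E^N_uH-\E_uH|\to0$ for $H\in C_b(D)$.
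\item[(B2)] For each $T$, $\sup_{t<T\wedge\zeta}\dist(\Theta_t,\Theta_0+t)\to0$ in $\P^N_u$-probability, uniformly in $u$.
\item[(B3)] $\|\ex^{tG_N}\|\le C\ex^{-ct}$ for all $t$ and all large $N$, with $c>0$.
\end{enumerate}
For (B3), apply \eqref{lln} to $f=1$ at a time $t$ with $\|\ex^{tQ}\|<1/2$. We discard the finitely many $N$ excluded by (B3).

\begin{proofsect}{Proof of Proposition~\ref{back}}
Cut $\T$ into $k\ge8$ half-open arcs of length $\epsilon=\beta/k$. For one such arc $A$, let $u_N$ be the first vertex of $\{x\}\times A$. The limit process spends no time at the end points of $A$, so (B1) gives
\begin{equation}\label{cell}
\sum_{v\in\{x\}\times A}R^\delta_N(u_N,v)\longrightarrow\int_0^\epsilon\ex^{tQ}(x,x)\,\d t\qquad\text{for }\epsilon\le\delta\le\beta .
\end{equation}

(a) Take $\delta=\beta/2$, use \eqref{max} and sum over the arcs. This gives $\liminf b_N(x)\ge k\int_0^\epsilon\ex^{tQ}(x,x)\,\d t$. Let $k\to\infty$.

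(b) With $\P^N_{u_N}$-probability at least $\ex^{2\epsilon Q(x,x)}-o(1)$, we have $X_t=x$ and $\dist(\Theta_t,\Theta_0+t)<\epsilon/2$ for all $t\le2\epsilon$. As no vertex is skipped, the walk then visits every $v\in\{x\}\times A$ by time $2\epsilon\le\beta/4$. Therefore
\[
R_N^{3\beta/4}(u_N,v)\ge\big(\ex^{2\epsilon Q(x,x)}-o(1)\big)R_N^{\beta/2}(v,v)
\]
uniformly in these $v$. By \eqref{cell}, $\limsup b_N(x)\le\beta\ex^{-2\epsilon Q(x,x)}$. Let $k\to\infty$.

(c) We have $R_N=\sum_{k\ge0}\ex^{k\beta G_N/2}R_N^{\beta/2}$. If $b<\infty$, then \eqref{trace}, \eqref{max} and (B3) give
\begin{equation}\label{bdd}
\sup_N\tr R_N<\infty .
\end{equation}
Since $\tr R_N=M_N[\ell]$ is the mean of $\sum_x\Lscr_x$, tightness follows. Conversely, the mean of $\exp(-\sum_x\Lscr_x)$ is $\exp(-M_N[1-\ex^{-\ell}])$ by Campbell's formula. Tightness keeps it away from zero, which bounds $M_N[\ell\,;\ell\le\beta/2]$.
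\end{proofsect}

Define measures $\U_N$ on $D\times[0,\infty)$ and $m_N$ on $\X$ by
\[
\U_N[H]=\sum_{u\in\X_N}\E^N_u\int_0^\infty H(Z,t)\1\{Z_t=u\}\,\d t,\qquad m_N=\sum_{u\in\X_N}R^{\beta/2}_N(u,u)\,\delta_u .
\]
The image of $\U_N$ under $(Z,t)\mapsto Z|_{[0,t]}$ is $\ell\,\bM_N$. We write $\vartheta_a\omega=\omega(\cdot+a\bmod\ell)$ for the cyclic shift of a loop.

\begin{lemma}[\textbf{Compactness}]\label{compact}
Let $(G_N)$ be ballistic with $b<\infty$. Then $(\U_N)$ is weakly relatively compact. Suppose that $\U_N\to\U$ along a subsequence.
\begin{enumerate}
\item[(a)] For $\U$-almost every $(Z,t)$ we have $t\in\beta\N_0$, $Z_t=Z_0$, and $\Theta_{t'}=\Theta_0+t'$ for all $t'<\zeta$.
\item[(b)] Along the subsequence, $m_N\to m:=\U(Z_0\in\cdot\,,\,t=0)$ weakly, and $m(\X)\le b$.
\item[(c)] Along the subsequence, $\bM_N\Rightarrow\bM$, where $\ell\,\bM$ is the image of $\1\{t>0\}\U$ under $(Z,t)\mapsto Z|_{[0,t]}$. The measure $\bM$ is finite and invariant under cyclic shifts.
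\end{enumerate}
\end{lemma}

\begin{proofsect}{Proof}
Put $\overline\P_N=\sum_uR_N(u,u)\P^N_u$. Under $\P^N_u$, the total time spent at $u$ is exponential with mean $R_N(u,u)$. For $H\ge0$ depending only on $Z$, two applications of the Cauchy--Schwarz inequality give
\begin{equation}\label{cs}
\U_N[H]\le\sqrt2\sum_uR_N(u,u)\,\E^N_u[H^2]^{1/2}\le(2\tr R_N)^{1/2}\;\overline\P_N[H^2]^{1/2}.
\end{equation}
Also $\U_N(t>T)=\tr(\ex^{TG_N}R_N)\le C\ex^{-cT}\tr R_N$. By \eqref{bdd} and (B1), the $\U_N$ are therefore tight with bounded masses.

By (B1), along a further subsequence $\overline\P_N$ converges to $\overline\P=\int\P_z\,\overline m(\d z)$ for some finite measure $\overline m$. Inequality \eqref{cs} passes to the limit for continuous bounded $H$, and then extends to indicators of Borel sets by regularity. So the $Z$-marginal of $\U$ is absolutely continuous with respect to $\overline\P$. In particular, $\U$-almost everywhere the phase moves at unit speed, and $Z$ is continuous at any given deterministic time.

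The closure of $\{(Z,t)\colon Z_t=Z_0\}$ carries $\U$, and on it $Z_0\in\{Z_t,Z_{t-}\}$. Comparing phases gives $t\in\beta\N_0$. Thus $Z$ is continuous at $t$, and (a) follows. Since $m_N=\U_N(Z_0\in\cdot\,,\,t\le\beta/2)$, we get (b).

The restriction map is continuous at $(Z,t)$ if $t>0$ and $Z$ is continuous at $t$. This gives $\bM_N\Rightarrow\bM$, and $\bM$ is finite because $\ell\ge\beta$ almost everywhere. Each $\bM_N$ is shift invariant by the Chapman--Kolmogorov equations. For $a\notin\beta\Z$, $\bM$-almost every loop is continuous at the times $a\bmod\ell$ and $\ell$, and $\vartheta_a$ is continuous at such a loop. So $\bM$ is invariant under these shifts, and they generate all shifts.
\end{proofsect}

\subsection{Transfer matrices}
In this subsection the walk is ballistic with $b<\infty$. Matrices depend on $N$, and $K\approx K'$ means $\|K-K'\|\to0$.

A \emph{gate} is a compact interval $I\subset\R$ of length less than $\beta/8$, together with a continuous probability density $g_I$ on $\R$ that vanishes outside $I$. Let $\bar g_I$ be the periodisation of $g_I$, regarded as a function of the phase. Put $\chi_I(s)=(1-8\dist(s,I)/\beta)^+$, so that $\chi_I\bar g_I=g_I$ on $\R$. Let $\X_N(I)$ be the set of vertices $u$ whose phase has a representative $s_u\in I$. We write $I<J$ if $\max I<\min J$.

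For gates $I<J$ and a potential $W$, define
\[
K^W_{I,J}(u,v)=g_J(s_v)\int_0^\infty\chi_J(s_u+t)\,\E^N_u\big[\Ecal^{W,s_u}_t\,;Z_t=v\big]\,\d t,\qquad u\in\X_N(I),\ v\in\X_N(J).
\]
This matrix is unchanged if $I$, $J$ and $W$ are all translated by $\beta$. Its norm $\|K^W_{I,J}\|$ is bounded in $N$. By \eqref{max} and \eqref{bdd},
\begin{equation}\label{nuc}
\sup_N\|K^W_{I,J}\|_*<\infty,\qquad\text{and}\qquad\|K^W_{I,J}\|_*\le m_N[\bar g_J]\quad\text{if }I,J\subset[0,\beta/4].
\end{equation}
For $s\le s'$, let $P^W_{s,s'}(x,y)=\E_{(x,s)}[\Ecal^{W,s}_{s'-s}\,;X_{s'-s}=y]$ be the corresponding propagator on $\L$.

\begin{lemma}[\textbf{Passage through gates}]\label{gates}
\leavevmode
\begin{enumerate}
\item[(a)] Uniformly in $u\in\X_N(I)$ and in $f\colon\X_N\to[-1,1]$,
\[
K^W_{I,J}f(u)=\int_0^\infty g_J(s_u+t)\,\E^N_u\big[\Ecal^{W,s_u}_tf(Z_t)\big]\,\d t+o(1).
\]
In particular, up to $\approx$, the matrix $K^W_{I,J}$ depends only on the values of $W$ on $\L\times[\min I,\max J]$.
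\item[(b)] If $I<I'<J$, then $K^W_{I,I'}K^W_{I',J}\approx K^W_{I,J}$.
\item[(c)] If $f\in C(\L\times J)$, then $K^W_{I,J}f$ converges uniformly to the continuous function
\[
(x,s)\mapsto\int_Jg_J(s')\big(P^W_{s,s'}f(\cdot,s')\big)(x)\,\d s' .
\]
\end{enumerate}
\end{lemma}

\begin{proofsect}{Proof}
By definition,
\begin{equation}\label{exact}
K^W_{I,J}f(u)=\E^N_u\int_0^\infty\chi_J(s_u+t)\,\bar g_J(\Theta_t)\,\Ecal^{W,s_u}_tf(Z_t)\,\d t .
\end{equation}
The integrand is bounded and $t$ ranges over a bounded set. By (B2) we may replace $\Theta_t$ by $s_u+t$, which proves (a). Part (c) follows from (a) and (B1), after extending $f$ continuously to $\X$.

For (b), use \eqref{exact} for the first factor, (a) for the second, and the Markov property. With $\theta_t$ the time shift and $s=s_u$, the quantity $K^W_{I,I'}K^W_{I',J}f(u)$ equals, up to a uniform $o(1)$,
\[
\E^N_u\int_0^\infty\!\!\int_0^\infty\chi_{I'}(s+t)\,\bar g_{I'}(\Theta_t)\,g_J(\sigma_t+t')\;\Ecal^{W,s}_t\,\big(\Ecal^{W,\sigma_t}_{t'}\circ\theta_t\big)\,f(Z_{t+t'})\,\d t'\d t .
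\]
Here $\sigma_t$ is the representative of $\Theta_t$ in $I'$. Where the integrand is non-zero, $|\sigma_t-s-t|<\beta/2$, so this difference equals $\dist(\Theta_t,\Theta_0+t)$. By (B2) and uniform continuity we may replace $\Theta_t$ and $\sigma_t$ by $s+t$. The integrand becomes
\[
g_{I'}(s+t)\,g_J(s+t+t')\,\Ecal^{W,s}_{t+t'}f(Z_{t+t'}).
\]
Since $I<I'<J$, integrating over $t$ with $t+t'$ fixed removes the first factor. What remains is the expression in (a).
\end{proofsect}

Fix an integer $d\ge1$. For a matrix $K$, let $\Delta(K)$ be the norm of $K^{\otimes(d+1)}$ acting on antisymmetric functions of $d+1$ variables, with the supremum norm. Then $\Delta$ is submultiplicative, $\Delta(K)\le\|K\|^{d+1}$, and
\[
|\Delta(K)-\Delta(K')|\le(d+1)\max(\|K\|,\|K'\|)^d\,\|K-K'\| .
\]

\begin{lemma}[\textbf{Contraction of exterior powers}]\label{wedge}
Let $K$ have non-negative entries and all row sums at least $\sigma$. If $c:=\big((d+1)\sigma-\|K\|_*\big)/\binom{d+1}2$ is positive, then $\Delta(K)\le\|K\|^{d-1}(\|K\|^2-c^2)$.
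\end{lemma}

\begin{proofsect}{Proof}
Fix $u_0,\dots,u_d$, and regard the rows $K_i=K(u_i,\cdot)$ as measures. Pointwise,
\[
\sum_iK_i\le\max_iK_i+\sum_{i<k}K_i\wedge K_k .
\]
Summing over the columns, we find $i<k$ such that $\varrho=K_i\wedge K_k$ has mass at least $c$. An antisymmetric function integrates to zero against $\varrho\otimes\varrho$ in the variables $i$ and $k$. So we may replace $K_i\otimes K_k$ by $K_i\otimes K_k-\varrho\otimes\varrho$. This is a positive measure of mass at most $\|K\|^2-c^2$.
\end{proofsect}

From now on $d=\lfloor b/\beta\rfloor=n+r$. We fix a subsequence along which $\U_N\to\U$, with $m$ and $\bM$ as in Lemma~\ref{compact}.

\medskip\noindent\textbf{The origin of the torus.}
Choose $\rho$ with $b/\beta<\rho<d+1$. Since $m(\X)\le b$, Lebesgue's differentiation theorem shows that
\[
\mathcal D=\Big\{s\in\T\colon\lim_{\eta\downarrow0}\frac{m(\L\times[s-\eta,s+\eta])}{2\eta}<\rho\Big\}
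\]
has positive measure. We rotate $\T$ so that $0$ is a density point of $\mathcal D$. Neither the limit process nor $\bM^B$ is affected.

Consider a loop of length $j\beta$ with initial phase $a\in[0,\beta)$, and let $\omega'$ be the spatial part of $\vartheta_{-a}\omega$. The pair $(a,\omega')$ determines the loop. By shift invariance, its law under $\1\{\ell=j\beta\}\,\ell\,\bM$ is $\d a\otimes\nu_j(\d\omega')$ for a finite measure $\nu_j$ of mass $j\bM[\ell=j\beta]$. For $\bM^B$ the corresponding measure is $\nu^B_j=\sum_x\P^{(j\beta)}_{x,x}$. So $\bM$ and $\bM^B$ agree on $\{\ell=j\beta\}$ if and only if $\nu_j=\nu^B_j$.

Let $\mathcal P$ be the set of potentials with compact support in $\L\times(0,\beta)$. For $V_1,\dots,V_j\in\mathcal P$, put
\begin{equation}\label{word}
W(x,s)=\sum_{i=1}^jV_i(x,s-(i-1)\beta),\qquad F_{V_1\dots V_j}(\omega')=\exp\Big(-\int_0^{j\beta}W(\omega'(s),s)\,\d s\Big).
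\end{equation}
These functions form a multiplicative class that contains $1$. By right-continuity of the paths they generate the $\sigma$-algebra, so their integrals determine $\nu_j$. With $T_V=P^V_{0,\beta}$ we have $\nu^B_j[F_{V_1\dots V_j}]=\tr(T_{V_1}\cdots T_{V_j})$.

\medskip\noindent\textbf{Limit operators.}
Fix a free ultrafilter $\uf$ on the subsequence. For a gate $I$, let $\mathcal B_I$ be the space of uniformly bounded sequences $\mathbf f=(f_N)$ of real functions on $\X_N(I)$, modulo those with $\lim_\uf\|f_N\|_\infty=0$. It contains $C(\L\times I)$ isometrically. A sequence of vertices $\mathbf u=(u_N)$ defines the functional $\mathbf f(\mathbf u)=\lim_\uf f_N(u_N)$, and these functionals separate points. A sequence of matrices $K$ with bounded norms induces an operator $\mathbf K$ between such spaces, of norm $\lim_\uf\|K\|$.

\begin{proposition}[\textbf{The defect has dimension at most $r$}]\label{defect}
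Let $\Fcal\subset\mathcal P$ be finite and let $\epsilon>0$ be small enough. Take gates $I=[\epsilon,2\epsilon]$ and $J=[3\epsilon,4\epsilon]$, and put
\[
A=K^0_{I,J},\qquad C_V=A\,K^V_{J,I+\beta}\quad(V\in\Fcal).
\]
Let $\Vcal\subset\mathcal B_I$ be the range of $\mathbf A$. Let $\Vcal_0$ be the $n$-dimensional space of the functions $\phi_c(x,s)=(\ex^{-sQ}c)(x)$, $c\in\R^\L$.
\begin{enumerate}
\item[(a)] $\Vcal_0\subset\Vcal$ and $\dim\Vcal/\Vcal_0\le r$. Each $\mathbf C_V$ maps $\mathcal B_I$ into $\Vcal$, and maps $C(\L\times I)$ into $\Vcal_0$.
\item[(b)] Let $S_V$ be the map induced by $\mathbf C_V$ on $\Vcal/\Vcal_0$. For all $j\ge1$ and $V_1,\dots,V_j\in\Fcal$,
\begin{equation}\label{key}
\nu_j[F_{V_1\dots V_j}]-\nu^B_j[F_{V_1\dots V_j}]=\tr(S_{V_1}\cdots S_{V_j}).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proofsect}{Proof}
Let $\bar\lambda=\max_x|Q(x,x)|$. We take $\epsilon<\beta/16$ so small that every $V\in\Fcal$ vanishes on $\L\times[0,4\epsilon]$, that $\mathcal D\cap(2\epsilon,3\epsilon)$ is infinite, and that
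\[
c_0:=\big((d+1)\ex^{-4\epsilon\bar\lambda}-\rho\big)\big/\tbinom{d+1}2>0 .
\]

\noindent\textbf{Step 1: the rank.}
Fix $k\ge1$ and choose $k$ points of $\mathcal D\cap(2\epsilon,3\epsilon)$. Centre a narrow symmetric triangular density at each of them. Such a density is a mixture of normalised indicators of centred intervals. We thus obtain gates $I=I_0<I_1<\dots<I_k<J$ with $m[\bar g_{I_i}]<\rho$ for $1\le i\le k$. By Lemma~\ref{gates}(b),
\[
A\approx K^0_{I_0,I_1}\cdots K^0_{I_{k-1},I_k}K^0_{I_k,J}.
\]
By Lemma~\ref{gates}(c), the row sums of all factors lie between $\ex^{-4\epsilon\bar\lambda}-o(1)$ and $1+o(1)$. By \eqref{nuc}, the first $k$ factors satisfy $\|\cdot\|_*\le\rho$ for large $N$. Lemma~\ref{wedge} gives $\limsup_N\Delta(A)\le(1-c_0^2)^k$. As $k$ is arbitrary, $\Delta(A)\to0$.

Apply $A^{\otimes(d+1)}$ to the antisymmetric function $(v_0,\dots,v_d)\mapsto\det[f_{i,N}(v_l)]_{i,l}$. We get
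\[
\det\big[(\mathbf A\mathbf f_i)(\mathbf u_l)\big]_{i,l=0}^d=0
\]
for all $\mathbf f_i\in\mathcal B_J$ and all sequences of vertices $\mathbf u_l$. Since the latter separate points, $\dim\Vcal\le d$.

\medskip\noindent\textbf{Step 2: the Bosonic subspace.}
Lemma~\ref{gates}(c) shows that, for $f\in C(\L\times J)$,
\[
\mathbf Af=\phi_c\qquad\text{with}\qquad c=\int_Jg_J(s')\,\ex^{s'Q}f(\cdot,s')\,\d s' .
\]
In particular $\mathbf A\phi_c=\phi_c$, so $\Vcal_0\subset\Vcal$. Since $\mathbf K^V_{J,I+\beta}$ preserves continuity, (a) follows. For $s\in J$ and $s'\in I+\beta$ we have $P^V_{s,s'}=\ex^{-sQ}\,T_V\,\ex^{(s'-\beta)Q}$. Lemma~\ref{gates}(c) therefore also gives
\begin{equation}\label{bos}
\mathbf C_V\phi_c=\phi_{T_Vc}.
\end{equation}

\noindent\textbf{Step 3: the loop measure as a trace.}
Let $W$ be as in \eqref{word}, and put $K=K^W_{J,I+j\beta}$. By the Markov property, $\tr(AK)=\U_N[H]$, where
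\begin{multline*}
H(Z,t)=g_I(s_0)\int_0^t\chi_J(s_0+t_1)\,g_J(s_1)\,\chi_{I+j\beta}(s_1+t-t_1)\\
\times\exp\Big(-\int_{t_1}^tW(X_{t'},s_1+t'-t_1)\,\d t'\Big)\,\d t_1 .
\end{multline*}
Here $s_0\in I$ and $s_1\in J$ represent $\Theta_0$ and $\Theta_{t_1}$, and the integrand is zero if one of them does not exist. The function $H$ is bounded. It is continuous by dominated convergence, because Skorohod convergence implies convergence at time $0$ and at almost every time.

By Lemma~\ref{compact}(a), under $\U$ the cut-off functions force $s_1=s_0+t_1$ and $t=j\beta$. Moreover $W$ vanishes outside $\L\times(4\epsilon,j\beta)$. Hence $H=g_I(s_0)\1\{t=j\beta\}F_{V_1\dots V_j}(\omega')$ almost everywhere, and
\begin{equation}\label{limtrace}
\tr(AK)\longrightarrow\nu_j[F_{V_1\dots V_j}].
\end{equation}

\noindent\textbf{Step 4: reduction to $\Vcal$.}
Choose a basis $\mathbf e_1,\dots,\mathbf e_p$ of $\Vcal$ and sequences of vertices $\mathbf u_1,\dots,\mathbf u_p$ with $\mathbf e_i(\mathbf u_l)=\delta_{il}$. Put $\Pi f=\sum_if(u_{i,N})\,e_{i,N}$. The induced operator is the identity on $\Vcal$, so $\lim_\uf\|A-\Pi A\|=0$. By \eqref{trace} and \eqref{nuc},
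\[
\lim_\uf\tr(AK)=\lim_\uf\tr(\Pi AK)=\sum_{i=1}^p(\mathbf A\mathbf K\mathbf e_i)(\mathbf u_i)=\tr\big(\mathbf A\mathbf K|_\Vcal\big).
\]
By Lemma~\ref{gates}(a) and (b), $\mathbf A\mathbf K=\mathbf C_{V_1}\cdots\mathbf C_{V_j}$. Its trace on $\Vcal$ is the sum of its traces on $\Vcal_0$ and on $\Vcal/\Vcal_0$. The first is $\tr(T_{V_1}\cdots T_{V_j})$ by \eqref{bos}. Comparing with \eqref{limtrace} proves \eqref{key}.
\end{proofsect}

\subsection{The torus limit and the occupation field}

\begin{proofsect}{Proof of Theorem~\ref{main}}
Part (a) follows from Lemma~\ref{compact} and from \eqref{key} with $\Fcal=\{0\}$. The $a_i$ are the eigenvalues of $S_0$, padded with zeros. In (c) we have $r=0$, so the right-hand side of \eqref{key} vanishes and every limit point equals $\bM^B$.

It remains to prove (b). Clearly (i) implies (ii). By a \emph{word} we mean a non-empty product of the maps $S_V$, $V\in\Fcal$.

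\medskip\noindent\textbf{(ii) implies (i).}
Fix a limit point $\U$ and a finite $\Fcal\subset\mathcal P$. By \eqref{key}, words of length at most $r^2$ have trace zero. Let $\mathcal W_j$ be the span of the words of length at most $j$, with $\mathcal W_0=\{0\}$. These spaces increase, have dimension at most $r^2$, and are constant once two consecutive ones agree. So $\mathcal W_{r^2}$ contains every word, and every word has trace zero. Since $\Fcal$ is arbitrary, \eqref{key} gives $\nu_j=\nu^B_j$ for all $j$.

\medskip\noindent\textbf{(iii) implies (i).}
Fix $\U$ and $\Fcal$ again, and choose $j$ with $(j-1)\beta>T$. Let $V_1,\dots,V_j\in\Fcal$, let $W$ be as in \eqref{word}, and let $\mathbf f\in\mathcal B_I$. By Lemma~\ref{gates}, the element $\mathbf h=\mathbf C_{V_1}\cdots\mathbf C_{V_j}\mathbf f$ is represented by $h_N=K^W_{I,I+j\beta}f_N$.

Suppose that $u_N,u'_N\in\X_N(I)$ both tend to $(x,a)$ along a subsequence. Apply Lemma~\ref{gates}(a), and then \eqref{forget} with the potential $W(\cdot,a+\cdot)$ and $\varphi=g_I(a-j\beta+\cdot)$. This gives $h_N(u_N)-h_N(u'_N)\to0$. By compactness, $(h_N)$ is asymptotically equicontinuous. As in the Arzel\`a--Ascoli theorem, the formula $\phi(z)=\lim_\uf h_N(u_N)$ with $u_N\to z$ defines a continuous function, and $\mathbf h=\phi$ in $\mathcal B_I$.

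By Proposition~\ref{defect}(a), one more factor $\mathbf C_V$ maps $\mathbf h$ into $\Vcal_0$. So all words of length $j+1$ vanish. Every word is therefore nilpotent and has trace zero, and \eqref{key} gives $\bM=\bM^B$.

\medskip\noindent\textbf{(i) implies (iii).}
Suppose that \eqref{forget} fails for some $W$ and some $\varphi$ supported in $((r+2)\beta,\infty)$. By linearity and a partition of unity, we may assume that $\varphi$ is the density of a gate contained in this half-line. Along a subsequence there are then vertices $u_N,u_N'$ with a common limit $(x,a)$, and functions $|f_N|\le1$, such that
\begin{equation}\label{gap}
\liminf\big|\gamma^{W,\varphi}_Nf_N(u_N)-\gamma^{W,\varphi}_Nf_N(u'_N)\big|>0 .
\end{equation}
Pass to a further subsequence along which $\U_N$ converges. Choose the origin and the ultrafilter as above, and represent $a$ in $[-\beta,0)$.

Put $W'(y,s)=W(y,s-a)$. Cutting off $W'$ in a small neighbourhood of $\beta\Z$ changes $\gamma_N^{W,\varphi}$ by an arbitrarily small amount in $\|\cdot\|$, uniformly in $N$. So we may assume that $W'$ vanishes near $\L\times\beta\Z$. For $1\le i\le r$, let $V_i\in\mathcal P$ be the translate of the restriction of $W'$ to $\L\times[(i-1)\beta,i\beta]$. Apply Proposition~\ref{defect} with $\Fcal=\{0,V_1,\dots,V_r\}$.

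By (i) and \eqref{key}, every word has trace zero. The same holds for its powers, so every word is nilpotent. Levitzki's theorem \cite{RR} states that a semigroup of nilpotent matrices can be put simultaneously into strictly triangular form. Hence $\mathbf C_{V_1}\cdots\mathbf C_{V_r}$ maps $\Vcal$ into $\Vcal_0$. For $r=0$ this just says that $\Vcal=\Vcal_0$.

Let $I'\subset(-\infty,0)$ be a gate with $a$ in its interior, and let $J'\subset((r+1)\beta,\infty)$ be the gate with density $\varphi(\cdot-a)$. By Lemma~\ref{gates}(a) and (b),
\[
\mathbf K^{W'}_{I',J'}\mathbf f=\mathbf K^{W'}_{I',I}\;\mathbf C_{V_1}\cdots\mathbf C_{V_r}\,\mathbf A\;\mathbf K^{W'}_{J+r\beta,J'}\mathbf f\ \in\ \mathbf K^{W'}_{I',I}\Vcal_0 .
\]
By Lemma~\ref{gates}(c), this element is a continuous function. It therefore takes the same value at $(u_N)$ and at $(u'_N)$. In view of Lemma~\ref{gates}(a), this contradicts \eqref{gap}.
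\end{proofsect}

\begin{proofsect}{Proof of Theorem~\ref{occ}}
Suppose that $b<\infty$ and let $F$ be as in (a). Put $H(Z,t)=F(L(X|_{[0,t]}))/t$ for $t>0$, and $H(Z,0)=\partial_{X_0}F(0)$. If $Z^k\to Z$ in $D$ and $t_k\to0$, then $X^k\equiv X_0$ on $[0,t_k]$ for large $k$. So $H$ is bounded and continuous. Along a subsequence as in Lemma~\ref{compact} we obtain
\begin{equation}\label{loc}
M_N[F(L)]=\U_N[H]\longrightarrow\sum_{x\in\L}m_x\,\partial_xF(0)+\bM[F(L)],\qquad m_x:=m(\{x\}\times\T)=\lim b_N(x).
\end{equation}

(a) Here the projection of $\bM$ is $M^B$, so \eqref{loc} gives the first claim. Take $F(z)=1-\ex^{-\langle v,z\rangle}$ with $v\in[0,\infty)^\L$. By Campbell's formula, along the subsequence $\Lscr$ converges in law to $\Lscr+(m_x)_x$ under $\mathsf P^B$. This gives the second claim.

(b) If $b=n\beta$, then $b_N(x)\to\beta$ by Proposition~\ref{back}(a), and $M_N\Rightarrow M^B$ by Theorem~\ref{main}(c). Now apply (a). Conversely, the stated convergence gives $b<\infty$ by Proposition~\ref{back}(c). Choose the subsequence so that $m(\X)=b$. Campbell's formula and \eqref{loc} give
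\[
vb+\bM[1-\ex^{-v\ell}]=vn\beta+M^B[1-\ex^{-v\ell}]\qquad\text{for all }v>0 .
\]
Both measures are finite. Dividing by $v$ and letting $v\to\infty$ yields $b=n\beta$.
\end{proofsect}

\begin{proofsect}{Proof of Corollary~\ref{cor}}
By Theorems~\ref{main}(c) and \ref{occ}(b), it suffices to show that the walk is ballistic with $b=n\beta$. In case (b) this is Proposition~\ref{back}(b). By \eqref{gen}, this case includes the independent walk.

For (a), let $R^{\rm ind}_N$ be the Green function of the independent walk. By \eqref{max}, \eqref{bdd} and invariance along the torus, all its entries are at most $C/N$. Duhamel's formula
\[
\ex^{tG_N}-\ex^{tQ_N}=\int_0^t\ex^{t'Q_N}E_N\,\ex^{(t-t')G_N}\,\d t'
\]
therefore gives $\|\ex^{tG_N}-\ex^{tQ_N}\|\le C\|E_N\|_1/N\to0$. So the walk is ballistic. The same formula gives
\[
\Big|\int_0^{\beta/2}\tr\big(\ex^{tG_N}-\ex^{tQ_N}\big)\,\d t\Big|\le\sum_{u,v,v'}R^{\rm ind}_N(u,v)\,|E_N(v,v')|\,R^{\beta/2}_N(v',u)\le\frac{C\beta\|E_N\|_1}{2N}\longrightarrow0 .
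\]
Hence $b=n\beta$.
\end{proofsect}

\subsection{Homogeneous walks}

\begin{proofsect}{Proof of Theorem~\ref{hom}}
Fourier transformation along $\T_N$ splits $G_N$ into the $n\times n$ blocks
\[
\widehat G_N(k)(x,y)=\sum_hG_N((x,0),(y,h))\,\ex^{2\pi\im kh/N},\qquad k\in\Z\cap(-N/2,N/2].
\]
For real $\xi$, put $\psi_{N,x}(\xi)=\sum_hw_N(x,h)(1-\ex^{2\pi\im\xi h/N})$. We show that both assertions of the theorem are equivalent to
\begin{equation}\label{modes}
\lim_{k_0\to\infty}\ \liminf_{N\to\infty}\ \min_{k_0<|k|\le N/2}|\psi_{N,x}(k)|=\infty\qquad\text{for every }x\in\L .
\end{equation}
We drop the index $x$ when it is fixed.

\medskip\noindent\textbf{Step 1: three estimates.}
For fixed $k$, condition \eqref{lln} gives $\ex^{t\widehat G_N(k)}\to\ex^{t(Q+2\pi\im k/\beta)}$. Taking Laplace transforms and inverting the resolvents, we get $\widehat G_N(k)\to Q+2\pi\im k/\beta$. The off-diagonal entries of $\widehat G_N(k)$ are bounded in modulus by those of $\widehat G_N(0)$, and hence uniformly in $k$ and $N$. The diagonal entries are $-\lambda_N-\psi_N(k)$, where $\lambda_N=-\widehat G_N(0)(x,x)\to-Q(x,x)$.

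In particular $\psi_N(1)\to-2\pi\im/\beta$. Taking real parts gives $\sum_hw_N(x,h)(h/N)^2\to0$. By Taylor's formula $\psi_N(\xi)-\xi\psi_N(1)\to0$, and so
\begin{equation}\label{low}
\psi_N(\xi)\longrightarrow-2\pi\im\xi/\beta\qquad\text{locally uniformly in }\xi\in\R .
\end{equation}
For $|e|=|e'|=1$ we have $1-ee'=(1-e)+(1-e')-(1-e)(1-e')$ and $|1-e|^2=2\Re(1-e)$. With the Cauchy--Schwarz inequality, these give the classical bound
\begin{equation}\label{sub}
|\psi_N(\xi+\xi')|^{1/2}\le|\psi_N(\xi)|^{1/2}+|\psi_N(\xi')|^{1/2}.
\end{equation}
Finally, let $z\ge z_0:=1+\sup_N\lambda_N$. The loops that stay at $x$ give
\begin{equation}\label{point}
\sum_k\frac1{(z+\psi_N(k))^p}=M_N\big[\ell^p\,\ex^{-(z-\lambda_N)\ell}\,;X\equiv x\big],\qquad p=1,2 .
\end{equation}
For $p=1$ the right-hand side is at most $\tr R_N$. Every term on the left then has positive real part, and this is at least $1/(4z)$ if $|\psi_N(k)|\le z$. By \eqref{bdd} and a dyadic decomposition,
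\begin{equation}\label{count}
\#\{k\colon|\psi_N(k)|\le z\}\le Cz,\qquad\sum_{k\colon|\psi_N(k)|>z}|\psi_N(k)|^{-2}\le\frac Cz\qquad(z\ge z_0).
\end{equation}

\noindent\textbf{Step 2: \eqref{aper} is equivalent to \eqref{modes}.}
If \eqref{aper} fails, then $\psi_N(N/q)$ is bounded along a subsequence, for some $x$ and $q$. By \eqref{low} and \eqref{sub}, so is $\psi_N(\lfloor N/q\rfloor)$. Thus \eqref{modes} fails.

Conversely, suppose that along a subsequence $\psi_N(k_N)$ is bounded, where $|k_N|\le N/2$ and $|k_N|\to\infty$. Assume first that $\dist(qk_N,N\Z)\to\infty$ for every $q\ge1$. Fix $p\in\N$. For large $N$, the $p^3$ integers
\[
ak_N+l,\qquad0\le a<p,\quad0\le l<p^2,
\]
are distinct modulo $N$. By \eqref{low} and \eqref{sub}, $|\psi_N|\le C'p^2$ at each of them, with $C'$ independent of $p$. For large $p$ this contradicts \eqref{count}.

Hence, along a further subsequence, $qk_N=aN+l$ with fixed integers $q\ge1$, $a$ and $l$. Here $a\ne0$ and $|a/q|\le1/2$, so the reduced denominator $q'$ of $a/q$ is at least $2$. By \eqref{low} and \eqref{sub}, $\psi_N(aN/q)=\psi_N(k_N-l/q)$ is bounded. Since
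\[
\Re\psi_N(aN/q)\ge\big(1-\cos(2\pi/q')\big)\sum_{h\colon q'\nmid h}w_N(x,h),
\]
condition \eqref{aper} fails.

\medskip\noindent\textbf{Step 3: $M_N\Rightarrow M^B$ implies \eqref{modes}.}
Suppose that \eqref{modes} fails. Then, along a subsequence, $\psi_N(k_N)\to\psi_*\in\mathbb C$ with $|k_N|\le N/2$ and $|k_N|\to\infty$. By \eqref{count}, we may assume that $\sum_k\delta_{\psi_N(k)}$ converges vaguely to a locally finite point measure $\Xi$ on $\mathbb C$. By \eqref{low},
\begin{equation}\label{extra}
\Xi\ge\delta_{\psi_*}+\sum_{l\in\Z}\delta_{-2\pi\im l/\beta}.
\end{equation}
Pass to the limit in \eqref{point} with $p=2$. On the left, the tails are controlled by \eqref{count}. On the right, loops with $\ell\le\delta$ contribute at most $\delta\tr R_N$. We obtain
\[
\int\frac{\Xi(\d\psi)}{(z+\psi)^2}=\sum_{j\ge1}j\beta^2\ex^{-j\beta z}=\frac{\beta^2}{4\sinh^2(\beta z/2)}=\sum_{l\in\Z}\frac1{(z-2\pi\im l/\beta)^2}\qquad(z\ge z_0).
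\]
Both sides are meromorphic on $\mathbb C$. Comparing their poles contradicts \eqref{extra}.

\medskip\noindent\textbf{Step 4: \eqref{modes} implies $M_N\Rightarrow M^B$.}
Let $p\ge2$ and $z_1,\dots,z_p>0$, and let $f_1,\dots,f_p$ be non-negative functions on $\L$, acting by multiplication. Then
\begin{equation}\label{res}
\sum_k\tr\prod_{i=1}^pf_i\big(z_i-\widehat G_N(k)\big)^{-1}
=\U_N\Big[\int\prod_{i=1}^pf_i(X_{t_{i-1}})\,\ex^{-z_i(t_i-t_{i-1})}\,\d t_1\cdots\d t_{p-1}\Big],
\end{equation}
where the integral is over $0=t_0<t_1<\dots<t_p=t$. The functional on the right is bounded and continuous, and it vanishes at $t=0$.

By Step 1 and \eqref{modes}, $\|(z_i-\widehat G_N(k))^{-1}\|\le2/\min_x|\psi_{N,x}(k)|$ for $|k|>k_0$, provided $k_0$ and $N$ are large. By \eqref{count} and \eqref{modes}, the sum over these $k$ tends to zero as $N\to\infty$ and then $k_0\to\infty$. So the left-hand side of \eqref{res} converges to
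\[
\sum_{k\in\Z}\tr\prod_{i=1}^pf_i\,(z_i-Q-2\pi\im k/\beta)^{-1},
\]
which does not depend on the walk.

Let $M$ be the projection of a limit point $\bM$ from Lemma~\ref{compact}. By uniqueness of Laplace transforms, the limits of \eqref{res} determine the finite-dimensional distributions of $M$ on each set $\{\ell=j\beta\}$ at almost all times. By right-continuity they determine $M$. Thus $M$ is the same for all limit points of all walks that satisfy the hypotheses of the theorem and \eqref{modes}. By Step 2 the independent walk is one of these, and its limit is $M^B$ by Corollary~\ref{cor}. Hence $M=M^B$.
\end{proofsect}

\begin{thebibliography}{EFP49}

\bibitem[AV20]{AV} S.~Adams and Q.~Vogel, \emph{Space-time random walk loop measures}, Stochastic Process. Appl. \textbf{130} (2020), 2086--2126. Theorem numbers refer to arXiv:1711.02766.

\bibitem[Bl45]{Bl} D.~Blackwell, \emph{Finite non-homogeneous chains}, Ann. of Math. \textbf{46} (1945), 594--599.

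\bibitem[Ch13]{Ch} Y.~Chang, \emph{Loop cluster on the discrete circle}, arXiv:1311.7583.

\bibitem[DV24]{DV} M.~Dickson and Q.~Vogel, \emph{Formation of infinite loops for an interacting bosonic loop soup}, Electron. J. Probab. \textbf{29} (2024), 1--39.

\bibitem[Do56]{Do} R.~L.~Dobrushin, \emph{Central limit theorem for nonstationary Markov chains I}, Theory Probab. Appl. \textbf{1} (1956), 65--80.

\bibitem[EFP49]{EFP} P.~Erd\H{o}s, W.~Feller and H.~Pollard, \emph{A property of power series with positive coefficients}, Bull. Amer. Math. Soc. \textbf{55} (1949), 201--204.

\bibitem[EK86]{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem[He80]{He} S.~Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem[KM59]{KM} S.~Karlin and J.~McGregor, \emph{Coincidence probabilities}, Pacific J. Math. \textbf{9} (1959), 1141--1164.

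\bibitem[LJ11]{LeJan} Y.~Le~Jan, \emph{Markov Paths, Loops and Fields}, Lecture Notes in Mathematics 2026, Springer, 2011.

\bibitem[Pa26]{Pa} Y.~Pang, \emph{Universality for the 2D random walk loop soup}, arXiv:2603.13161.

\bibitem[RR00]{RR} H.~Radjavi and P.~Rosenthal, \emph{Simultaneous Triangularization}, Springer, 2000.

\bibitem[Sa20]{Sal} M.~Salmhofer, \emph{Functional integral and stochastic representations for ensembles of identical bosons on a lattice}, arXiv:2006.12281.

\bibitem[Sz12]{Sznitman} A.-S.~Sznitman, \emph{Topics in Occupation Times and Gaussian Free Fields}, European Mathematical Society, 2012.

\bibitem[Vo20a]{V20} Q.~Vogel, \emph{Geometric properties of random walk loop soups}, PhD thesis, University of Warwick, 2020.

\bibitem[Vo20b]{V} Q.~Vogel, \emph{Emergence of interlacements from the finite volume Bose soup}, arXiv:2011.02760.

\end{thebibliography}

\end{document}
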